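# STEPWISE MULTIPLE TESTING PROCEDURES CAN BE UNIFORMLY IMPROVED TO THE ORACLE RISK

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test $k$ independent normal means and charge 1 for each false rejection and $b$ for each false acceptance. For this loss Cohen and Sackrowitz showed that, against one-sided alternatives, the single-step procedure is admissible, step-down is a limit of Bayes procedures and step-up is inadmissible. We determine how much can be gained over a stepwise procedure without losing at any parameter point. For point null hypotheses, with one-sided or two-sided alternatives, we prove the following:

(i) For large $k$, every regular step-down or step-up procedure is dominated, at every mean vector, by an admissible procedure that satisfies an oracle inequality. This covers the procedures of Holm, Hochberg and Benjamini–Hochberg.

(ii) The largest possible improvement is found to first order. For Holm's and Hochberg's procedures it is the whole distance to the Bayes oracle. This is a positive multiple of $k$ for dense signals, and nearly the entire risk for a range of sparse signals.

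We also show that for composite one-sided null hypotheses Holm's procedure admits no improvement of order $k$ at signals of bounded mean square.

*AMS subject classifications.* 62C15, 62C25, 62J15.

*Key words and phrases.* Admissibility, compound decision problem, finite action problem, oracle inequality, step-down procedure, step-up procedure.

## 1. Introduction

Lehmann (1957) treated multiple testing as a finite action problem in which the losses of the individual tests are added. Cohen and Sackrowitz (2005a), henceforth CS, used this formulation to compare the three standard types of procedure. For independent one-sided tests they proved that single-step is Bayes and that step-down is a limit of Bayes procedures. They also proved that step-down is admissible for two composite null hypotheses and equal losses. In a companion paper (2005b) they proved that step-up is inadmissible, and constructed a better procedure for $k=2$.

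Later work has mostly concerned the vector of individual risks under dependence; see Cohen and Sackrowitz (2008) and Cohen, Sackrowitz and Xu (2009). Ghosh and Chakrabarti (2026) extend that theory. They record that, for total loss, the admissibility of two-sided step-down rules with three or more independent statistics is open. Optimality subject to control of an error rate is a different question, studied by Lehmann, Romano and Shaffer (2005), Solari and Goeman (2017) and Goeman (2026).

An inadmissibility theorem does not say whether the available improvement is worth having. In estimation, Stein's phenomenon matters because the improvement can be a fixed fraction of the risk. In testing, procedures that approach the risk of an oracle go back to Robbins (1951); see also Genovese and Wasserman (2002), Sun and Cai (2007) and Bogdan, Chakrabarti, Frommlet and Ghosh (2011). But such procedures are not known to dominate the ones in use, and sometimes they cannot. Bonferroni's procedure can be far from the oracle, yet nothing dominates it. We show that for stepwise procedures the two goals are compatible.

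RESULT 1.1. For large $k$, a regular step-down or step-up procedure is dominated by an explicit procedure that does essentially as well as the best fixed lowering of its cutoff. It is also dominated by an admissible procedure with the same property.

RESULT 1.2. When the means are drawn from a distribution $G$, the smallest average risk among all dominating procedures has an explicit limit. The procedure of Result 1.1 attains it without knowledge of $G$. For Holm's and Hochberg's procedures the limit is the Bayes risk.

RESULT 1.3. For composite null hypotheses, Holm's procedure cannot be improved by order $k$ at mean vectors of bounded mean square.

The construction also shows that every step-down procedure with strictly increasing constants is inadmissible for $k\ge3$, which answers the question recorded by Ghosh and Chakrabarti.

The main difficulty is exactness. An empirical Bayes rule improves on a stepwise procedure with high probability, but it may lose a very small amount at some parameter points. A stepwise procedure has a feature that single-step lacks: the cutoff for one statistic jumps when another statistic crosses a critical value. We show that tilting these jumps saves enough risk to cover all the small losses at once.

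Section 2 gives the models and Section 3 the procedures. Section 4 contains the results for point nulls and Section 5 the result for composite nulls. The proofs are in the Appendix.

## 2. Models and preliminaries

2.1. *Models.* Let $\mathbf Z\sim N(\boldsymbol\mu,I_k)$. We test $H_i:\mu_i=0$, $i=1,\dots,k$, in one of two problems.

(I) One-sided: $\boldsymbol\mu\in[0,\infty)^k$. Put $X_i=Z_i$ and $d=1$.

(II) Two-sided: $\boldsymbol\mu\in\mathbb R^k$. Put $X_i=|Z_i|$ and $d=2$.

Problem (I) is problem (2.2) of CS. Let $P_t$ be the law of $X_i$ when $|\mu_i|=t$, and let $Q(x)=P_0(X>x)$. The likelihood ratio $\ell_t=dP_t/dP_0$ is $e^{tx-t^2/2}$ in (I) and $e^{-t^2/2}\cosh(tx)$ in (II). The standard normal density is $\phi$.

2.2. *Preliminaries.* A procedure is a vector $\psi=(\psi_1,\dots,\psi_k)$ of test functions of $\mathbf Z$. For fixed $b>0$ its risk is

$$R(\psi,\boldsymbol\mu)=\sum_{\mu_j=0}E_{\boldsymbol\mu}\psi_j+b\sum_{\mu_j\ne0}(1-E_{\boldsymbol\mu}\psi_j).$$

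Put $a_j=b$ if $\mu_j\neq0$ and $a_j=-1$ otherwise. Replacing $\psi$ by $\psi+h$ lowers the risk by

$$\Delta(h,\boldsymbol\mu)=\sum_j a_jE_{\boldsymbol\mu}h_j .$$

We say that $\psi'$ *dominates* $\psi$ if its risk is nowhere larger and somewhere smaller. A procedure that is not dominated is *admissible*.

## 3. Some procedures

3.1. *Step-down and step-up.* Fix $C_1<\dots<C_k$, with $C_1>0$ in (II). Write $N(c)=\#\{i:X_i>c\}$, and $N(I)$ for the number of $X_i$ in an interval $I$.

PROCEDURE 3.1. For *step-down*, let $D$ be the largest $r$ such that $N(C_{k-i+1})\ge i$ for all $1\le i\le r$. For *step-up*, let $D$ be the largest $r$ such that $N(C_{k-r+1})\ge r$. In both cases $D=0$ if there is no such $r\geq1$. Put $T=C_{k-D+1}$ if $D\ge1$ and $T=C_k$ otherwise. Reject the $D$ hypotheses with $X_j>T$.

We call either procedure *stepwise*. Fix $\beta\ge4$. The constants are *regular* if

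$$|C_i|\le\sqrt{\beta\log k},\qquad C_{i+1}-C_i\ge k^{-\beta},\qquad\text{and, in (II),}\quad C_1\ge k^{-\beta}.\tag{3.1}$$

This holds with $\beta=6$ whenever the numbers $Q(C_i)$ are at least $k^{-3}$ from each other and from 0 and 1. So at any fixed level and for large $k$ it covers:

- Holm (1979) and Hochberg (1988), where $Q(C_i)=\alpha/i$;
- Benjamini and Hochberg (1995), where $Q(C_i)=q(k-i+1)/k$;
- the step-down procedure of Gavrilov, Benjamini and Sarkar (2009).

3.2. *Lowering the cutoff.* For a stepwise $\psi$, let $\psi^t$ reject $H_j$ when $X_j>\min(t,T)$. We choose $t$ from the data. Put

$$M=1+\sqrt{\beta\log k},\qquad \kappa=\sqrt{\log\log k},\qquad \zeta(x)=\int_{-1}^1(1-|s|)e^{\kappa^2s^2/2}\cos(\kappa sx)\,ds .$$

Define

$$\hat k_0=\sum_{i:X_i\le M}\zeta(X_i)+\frac{20k}{\kappa},\qquad \hat V(I)=(1+\kappa^{-1})\,\hat k_0\,P_0(I)+\log^2k .$$

These are upper estimates of the number of true hypotheses and of the number of their statistics that fall in $I$. The kernel $\zeta$ is due to Jin (2008), and $\hat V$ is a plug-in estimate in the manner of Storey (2002). Let $\mathcal T$ consist of the $C_i$, the points $\pm M$ and the multiples of $1/k$ in $[-M,M]$.

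PROCEDURE 3.2. For $t\in\mathcal T$ put
$$\hat G(t)=bN((t,T])-(1+b)\hat V((t,T])\quad\text{if }t<T,$$
and $\hat G(t)=0$ otherwise. Let $\hat t$ be the largest maximizer of $\hat G$, and use $\hat\psi=\psi^{\hat t}$.

## 4. Properties of step-down and step-up

Put
$$\varepsilon(\boldsymbol\mu)=\frac k\kappa+\sum_{\mu_i\ne0}\min\{1,(\kappa\mu_i)^{-2}\}.$$
The sum counts the means that are too small to be told from zero.

THEOREM 4.1. *There are $k^*$ and $c_0$, depending only on $\beta$ and $b$, with the following property. In problem* (I) *or* (II), *let $k\ge k^*$ and let $\psi$ be stepwise with regular constants. Then there is a procedure $\psi^*$, with $|\psi_j^*-\hat\psi_j|\le2/k$ for all $j$, that dominates $\psi$ and satisfies*

$$R(\psi^*,\boldsymbol\mu)\le R(\psi^t,\boldsymbol\mu)+c_0\{\varepsilon(\boldsymbol\mu)Q(t)+\log^2k\}\qquad\text{for all }\boldsymbol\mu\text{ and }t.\tag{4.1}$$

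*There is also an admissible procedure that dominates $\psi$ and satisfies* (4.1).

For the proof see Appendices A.1 and A.2.

COROLLARY 4.2. *In problems* (I) *and* (II), *every stepwise procedure is inadmissible for every $k\ge3$ and $b>0$.*

Next we show that no dominating procedure does better than $\psi^*$ to first order. Let the $\mu_i$ be drawn independently from a distribution $G$ with $0<G\{0\}<1$. In (I), $G$ is carried by $[0,\infty)$; in (II), it is symmetric about 0. Write $\bar R_k(\psi)$ for the average of $R(\psi,\boldsymbol\mu)/k$, and put

$$\bar R(t)=G\{0\}Q(t)+b\int_{\mu\neq0}P_{|\mu|}(X\le t)\,dG(\mu).$$

The Bayes procedure, which knows $G$, rejects when $X_j>t_G$, where $t_G<\infty$ minimizes $\bar R$.

THEOREM 4.3. *For each $k$ let $\psi$ be stepwise with regular constants. Suppose $D/k\to\bar D<1$ in probability. Define $t_\psi\le\infty$ by $P(X_1>t_\psi)=\bar D$ under the marginal law. Then $\bar R_k(\psi)\to\bar R(t_\psi)$, and*

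$$\lim_{k\to\infty}\ \inf_{\psi'\text{ dominates }\psi}\bar R_k(\psi')=\lim_{k\to\infty}\bar R_k(\psi^*)=\bar R(\min\{t_G,t_\psi\}).\tag{4.2}$$

*For Holm's and Hochberg's procedures $t_\psi=\infty$, so the limit is the Bayes risk $\bar R(t_G)$. For the Benjamini–Hochberg procedure $t_\psi$ is the unique root of $P(X_1>t)=Q(t)/q$.*

For the proof see Appendix A.3.

For example, in (I) let $b=1$, and let $G$ put mass 0.8 at 0 and mass 0.2 at 3. The limiting risk per hypothesis is 0.200 for Holm's procedure and 0.063 for Benjamini–Hochberg with $q=0.05$. Each is dominated by a procedure with limiting risk 0.050. For sparse signals the relative gain can be larger still.

THEOREM 4.4. *Let $\psi$ be Holm's or Hochberg's procedure with $\alpha<1/2$, and let $0<\vartheta_0<\vartheta<1$. Suppose $s_k=\lfloor k^{1-\vartheta_0}\rfloor$ means have absolute value $\sqrt{2\vartheta\log k}$ and the others are zero. Then $R(\psi,\boldsymbol\mu)\sim bs_k$, while $R(\psi^*,\boldsymbol\mu)=o(s_k)$.*

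For the proof see Appendix A.3.

REMARK 4.5. Bonferroni's procedure has the same limiting risks as Holm's in Theorems 4.3 and 4.4. It is nevertheless admissible in (I), by Theorem 4.1 of CS. Thus of two procedures with nearly equal risks, one cannot be improved at all and the other can be improved to the oracle.

REMARK 4.6. The results concern the additive risk. The improved procedures need not retain control of the familywise error rate or the false discovery rate. We have not tried to make $k^*$ small, and the admissible procedure in Theorem 4.1 is obtained by compactness. We do not treat correlated statistics.

## 5. Composite null hypotheses

Now let $\boldsymbol\mu\in\mathbb R^k$ and test $H_i^*:\mu_i\le0$, using $X_i=Z_i$ and the same losses. This is problem (2.3) of CS. The additional parameter points change the answer.

THEOREM 5.1. *Let $\psi$ be Holm's procedure at a fixed level, and let $B<\infty$. Then*
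$$R(\psi,\boldsymbol\mu)-R(\psi',\boldsymbol\mu)=o(k),$$
*uniformly over $\|\boldsymbol\mu\|^2\le Bk$ and over all $\psi'$ that dominate $\psi$ in the composite problem.*

For the proof see Appendix A.4.

## APPENDIX

### A.1. From approximate to exact domination

In this section $\psi$ is stepwise for $m$ hypotheses, where $3\le m\le k$, and its constants $C_1,\dots,C_m$ satisfy (3.1) with the number $k$. Only the absolute values of the means matter.

LEMMA A.1. *We have $\psi_j(x)=1\{x_j>\tau(x_{-j})\}$, where $\tau$ is symmetric and nonincreasing, with values in $\{C_1,\dots,C_m\}$. For $w\in\mathbb R^{m-2}$ put $\tau_0(w)=\tau(w,-\infty)$ and $\tau_1(w)=\tau(w,\infty)$. Then $\tau_1(w)<\tau_0(w)$, and there is $u(w)\in\{\tau_0(w),\tau_1(w)\}$ such that*
$$\tau(w,x)=\tau_0(w)\ \text{ for }x\le u(w),\qquad \tau(w,x)=\tau_1(w)\ \text{ for }x>u(w).$$

PROOF. Let $N'$ count the coordinates other than $j$. From Procedure 3.1, $\tau=C_{m-r}$, where $r\in\{0,\dots,m-1\}$ is the largest integer such that

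- for step-down, $N'(C_{m-i+1})\ge i$ for all $1\le i\le r$;
- for step-up, $N'(C_{m-r})\ge r$.

Let $r_0$ and $r_1$ be the values of $r$ at $(w,-\infty)$ and $(w,\infty)$. In both cases $r_1\ge r_0+1$.

For step-down, a coordinate $x\le C_{m-r_0}$ does not change the failure at stage $r_0+1$. A coordinate $x>C_{m-r_0}$ is counted at that stage and at all later ones. So $u=\tau_0$.

For step-up, no $r>r_1$ can qualify. A coordinate $x>C_{m-r_1}$ makes $r_1$ qualify, while a coordinate $x\le C_{m-r_1}$ is not counted for any $r\le r_1$. So $u=\tau_1$. □

Let $\mathcal B=\{x:\max_i x_i\le M\}$. A superscript $M$ on $P$ or $E$ denotes conditioning on all the coordinates involved being at most $M$. The coordinates remain independent under this conditioning. Call $h$ *feasible* if $h_j\ge0$ where $\psi_j=0$ and $h_j\le0$ where $\psi_j=1$.

PROPOSITION A.2. *There is $A$, depending only on $\beta$ and $b$, such that the following holds for large $k$ with $\theta=k^{-A}$. Let $f$ be permutation equivariant, with $0\le f_j\le1-\psi_j$, and with $f_j(x)=0$ if $x\notin\mathcal B$ or $x_j<-M$. Suppose that*

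(a) *$P_0^M(f\ne0\mid X_l=x)\le\theta^2$ for all $l$ and all $x\le M$;*

(b) *$\sum_ja_jE^M_{\boldsymbol\mu}f_j\ge-\theta$ for all $\boldsymbol\mu$.*

*Then there is a feasible $\tilde h$ with $|\tilde h_j|\le2k^{-3}$, vanishing when two or more coordinates exceed $M$, such that $\Delta(f+\tilde h,\boldsymbol\mu)\ge0$ for all $\boldsymbol\mu$. The inequality is strict for some $\boldsymbol\mu$.*

PROOF. The letter $K$ denotes a power of $k$ that may change from line to line. Its exponent depends only on $\beta$ and $b$, and never on $A$. In particular $e^{cM^2}\le K$ for any absolute constant $c$. Put

$$g=k^{-\beta},\quad g_1=\frac{g^2}8,\quad \delta_0=\frac{g_1}{800k},\quad \delta_1=\frac{\delta_0}{M^2},\quad L=\frac{M}{100\delta_0},$$

$$\langle t\rangle=\min(t,1)^d,\qquad v(t)=t\min(t,1)^{d-1},\qquad F_t=P_t(X\le M).$$

We use the following elementary facts. The ratio $\ell_t/\ell_s$ is nondecreasing when $t\ge s$. Since $(\log\ell_t)'(x)$ equals $t$ in (I) and $t\tanh(tx)$ in (II),

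$$\tfrac14 g\,v(t)\le(\log\ell_t)'(x)\le Mv(t)\qquad(x\le M),\tag{A.1}$$

where in (II) the lower bound requires $x\ge g/2$. Also $P_t(X\le x)\le\ell_t(x)$ and $F_1^k\ge1/2$, and

$$\tfrac13e^{-t^2/2}\le F_t\le e^{Mt-t^2/2},\qquad \ell_t(x)\ge e^{-Mt-t^2/2}\quad(|x|\le M).\tag{A.2}$$

Label the coordinates so that $t_i=|\mu_i|$ satisfy $t_1\ge\dots\ge t_m$, and put $\Pi=\prod_iF_{t_i}$.

*Step 1: a reference level.* Let $y$ have $m-3$ coordinates with law $P_0^M$. Some value $\lambda$ of $\tau(y,\infty,-\infty)$ has probability at least $1/k$. Take $y$ with this value. Appending a coordinate in $(M-1,M]$ gives $\tau_0=\lambda$. Appending instead two coordinates in $U=(C_1-g,C_1]$ gives $\tau>\lambda$, by Lemma A.1. Hence

$$P_0^M(\tau_0=\lambda)\ge K^{-1},\qquad P_0^M(\tau>\lambda)\ge K^{-1}.\tag{A.3}$$

Put $x_0=\lambda+\delta_1$.

*Step 2: tilting the jumps.* For $j\ne l$ let $w$ denote the other $m-2$ coordinates, and put

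$$Y=\max(M,\max_iw_i),\qquad \delta=\frac{\delta_0}{MY}\le\delta_1 .$$

Let $\chi=1$ if $\tau_0(w)\le\lambda$ and at most one coordinate of $w$ exceeds $M$, and let $\chi=0$ otherwise. Consider the intervals

$$B=(u-\delta,u],\quad B'=(u,u+\delta],\quad I=(\tau_0-\delta,\tau_0],\quad I'=(\tau_1,\tau_1+\delta].$$

Define

$$h^{(1)}_j=\sum_{l\ne j}k^{-4}\phi(M)^2\delta^2\chi\left[\frac{1\{x_l\in B,\ x_j\in I\}}{P_0(B)P_0(I)}-\frac{1\{x_l\in B',\ x_j\in I'\}}{P_0(B')P_0(I')}\right].$$

By Lemma A.1, $h^{(1)}$ is feasible. Each summand is at most $k^{-4}$ in absolute value.

Write $\ell_t(I)=P_t(I)/P_0(I)$, and suppose $t=t_l\ge s=t_j$. Given $w$, the pair $\{j,l\}$ contributes $k^{-4}\phi(M)^2\delta^2\chi W$ to $\Delta(h^{(1)},\boldsymbol\mu)$, where

$$W=a_l\{\ell_s(B)\ell_t(I)-\ell_s(B')\ell_t(I')\}+a_j\{\ell_t(B)\ell_s(I)-\ell_t(B')\ell_s(I')\}.$$

If $t=0$, then $W=0$. Let $t>0$, and put $\Lambda=\ell_s(u-\delta)\ell_t(\tau_0-\delta)$. The intervals $I'$ and $I$ are at least $g/2$ apart, and $2\delta M\le g_1/2$. By (A.1), the first term of $W$ is therefore at least
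$$b\Lambda(1-e^{-g_1v(t)/2}).$$

If $s=0$, the second term is $\ell_t(B')-\ell_t(B)\ge0$. If $s>0$, it is at least

$$-b\,\ell_t(u-\delta)\ell_s(\tau_0-\delta)\,(e^{2\delta Mv(t)}-1)\ \ge\ -b\Lambda(e^{2\delta Mv(t)}-1).$$

Here we used $u\le\tau_0$ and the monotonicity of $\ell_t/\ell_s$.

Call the pair *safe* at $w$ if $100\delta_0t\le Y$. In that case $2\delta Mv(t)\le\min\{1,g_1v(t)\}/50$, and so

$$W\ge\tfrac14b\Lambda\min\{1,g_1v(t)\}\ge K^{-1}\Lambda\langle t\rangle.\tag{A.4}$$

If the pair is not safe, we still have $W\ge-b\,\ell_t(B')\ell_s(I')$. Let $\Gamma_{jl}\ge0$ be the contribution of the pair on the event that it is safe. Then

$$\Delta(h^{(1)},\boldsymbol\mu)\ge\Gamma_{23}+\Gamma_{13}-\mathcal L,\qquad \mathcal L=bk^{-4}\sum_{\text{pairs}}P(\chi=1,\ \text{not safe},\ X_l\in B').\tag{A.5}$$

In the last probability it is understood that $X_j\in I'$ as well.

We have three bounds on $\mathcal L$:

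$$\mathcal L=0\ \text{ if }t_1\le L;\qquad \mathcal L\le K\Pi e^{t_1^2/8};\qquad \mathcal L\le b\,\ell_{t_1}(x_0)\ \text{ if }t_2\le1.\tag{A.6}$$

The first holds because $Y\ge M$. For the second, on each event in (A.5) all coordinates are at most $Y<t_1/8$, and at most one exceeds $M$. By (A.2),
$$P_{t_i}(X\le t_1/8)\le e^{t_it_1/8-t_i^2/2}\le3F_{t_i}e^{t_1^2/8},$$
which gives the bound. For the third, only pairs with $l=1$ can fail to be safe, and $B'\subset(-\infty,x_0]$ when $\chi=1$.

Next we show that

$$\Gamma_{23}\ge K^{-1}\langle t_2\rangle\,\Pi\,e^{t_1^2/4}.\tag{A.7}$$

Restrict to the event that $M+t_1<X_1\le M+t_1+1$, that $X_i\le M$ for $i\ge4$, and that $\tau_0(w)\le\lambda$. The function $\tau_0$ is nonincreasing, and each coordinate of $w$ is conditionally stochastically larger than under $P_0^M$. So by (A.3) this event has probability at least $K^{-1}\prod_{i\ge4}F_{t_i}$.

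On this event the pair $\{2,3\}$ is safe and $\delta\ge K^{-1}e^{-t_1}$. By (A.2), $\Lambda\ge e^{-4Mt_1}F_{t_2}F_{t_3}$ and $1\ge F_{t_1}e^{t_1^2/2-Mt_1}$. Thus (A.4) gives
$$\Gamma_{23}\ge K^{-1}\langle t_2\rangle\,\Pi\,e^{t_1^2/2-7Mt_1}.$$
Since $7Mt_1\le t_1^2/4+49M^2$, (A.7) follows.

Finally, let $2k\sigma$ be the null probability that all coordinates of $w$ are at most $M$ and $\tau_0(w)=\lambda$. By (A.3), $K^{-1}\le\sigma\le1/(2k)$. We claim that

$$\Gamma_{13}\ge K^{-1}\langle t_1\rangle\,\ell_{t_1}(x_0)\qquad\text{if }t_1\le L\text{ and }t_2\le\sigma.\tag{A.8}$$

Indeed, the law of $w$ is then within $k\sigma$ of its null law in total variation. So the event just described has probability at least $k\sigma$. On it, the pair $\{1,3\}$ is safe and $\delta=\delta_1$. By (A.1) and (A.2),
$$\Lambda\ge e^{-M-1}e^{-2\delta_1ML}\ell_{t_1}(x_0),$$
and $2\delta_1ML=1/50$. Now apply (A.4).

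*Step 3: configurations with one nonzero mean.* The bound (A.7) vanishes when $t_2=0$, so these configurations need an exact correction. Put $J=(\lambda+g/2,\lambda+g]$ and

$$p_j=1\{x\in\mathcal B,\ x_j\in J,\ \tau(x_{-j})>\lambda\}.$$

This is feasible, because $\tau>\lambda$ implies $\tau\ge\lambda+g$. For $l\neq j$ put
$$\nu(x)=E_0^M[f_j+\theta p_j\mid X_l=x],\qquad \bar\nu=E_0^M\nu(X_l).$$
By symmetry these do not depend on $j$ or $l$. By (a), $0\le\nu\le2\theta$.

Fix $j$. For $l\ne j$ let
$$\xi_l=\frac{1\{\tau_0(x_{-j,-l})\le\lambda\}}{P_0^M(\tau_0\le\lambda)} .$$
Let $\xi$ be the average of the $\xi_l$, and put $\rho(x)=E_0^M[\xi\mid X_l=x]$. Define

$$\eta(x_{-j})=\bar\nu\,\xi+\sum_{l\ne j}\{\nu(x_l)-\bar\nu\rho(x_l)\}\,\xi_l .$$

Each expression in braces has mean zero. Each $\xi_l$ has mean one and does not involve $x_l$. Therefore $E_0^M[\eta\mid X_l]=\nu(X_l)$ for every $l\ne j$. Moreover $|\eta|\le K\theta$, and $\eta\ne0$ implies $\tau(x_{-j})\le\lambda$. With $U'=(\lambda,x_0]$ put

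$$c_j=1_{\mathcal B}\left[\eta^-\frac{1\{x_j\in U\}}{P_0^M(U)}-\eta^+\frac{1\{x_j\in U'\}}{P_0^M(U')}\right].$$

Then $c$ is feasible and $|c_j|\le K\theta$. The function $h^{(2)}=f+\theta p+c$ vanishes off $\mathcal B$ and satisfies

$$E_0^M[h^{(2)}_j\mid X_l]=0\qquad(l\ne j).\tag{A.9}$$

By (b), for every $\boldsymbol\mu$,

$$\Delta(h^{(2)},\boldsymbol\mu)=\Pi\sum_ja_jE^M_{\boldsymbol\mu}h^{(2)}_j\ge-K\theta\Pi.\tag{A.10}$$

We need a sharper bound when $t_2\le\sigma$. Compare $\boldsymbol\mu$ with $\boldsymbol\mu^\circ=(t_1,0,\dots,0)$. For $s\le1$, the likelihood ratio of $P_s^M$ to $P_0^M$ has variance at most $4E_0(\ell_s-1)^2\le8s^{2d}$. Hence the likelihood ratio of $P^M_{\boldsymbol\mu}$ to $P^M_{\boldsymbol\mu^\circ}$ has standard deviation at most $K\langle t_2\rangle$. By (a), $h^{(2)}_j$ has norm at most $K\theta$ in $L^2(P^M_{\boldsymbol\mu^\circ})$. By (A.9), $E^M_{\boldsymbol\mu^\circ}h_j^{(2)}=0$ for $j\ge2$. The Cauchy–Schwarz inequality now gives

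$$\Delta(h^{(2)},\boldsymbol\mu)\ge b\,\Pi'\mathcal J-K\theta\langle t_2\rangle\Pi,\tag{A.11}$$

where $\Pi'=\prod_{i\ge2}F_{t_i}\in[\tfrac12,1]$ and

$$\mathcal J=\int_{x\le M}\omega\,\ell_{t_1}\,dP_0,\qquad \omega(x)=E_0^M[h_1^{(2)}\mid X_1=x].$$

By (A.9), $\int_{x\le M}\omega\,dP_0=0$. So in $\mathcal J$ we may replace $\ell_{t_1}(x)$ by $\ell_{t_1}(x)-\ell_{t_1}(x_0)$.

For $x>x_0$ we have $\omega\ge K^{-1}\theta1_J$, by (A.3), and $J$ lies at least $g/4$ above $x_0$. For $x\le x_0$ we have $|\omega|\le K\theta$, and $\omega=0$ below $-M$. Using (A.1) on both ranges,

$$\mathcal J\ge\theta\,\ell_{t_1}(x_0)\left\{K^{-1}\big(e^{g_1v(t_1)/2}-1\big)-K\langle t_1\rangle\right\}.\tag{A.12}$$

*Step 4: conclusion.* Put $\tilde h=h^{(1)}+\theta p+c$, so that $f+\tilde h=h^{(1)}+h^{(2)}$. Choose $A$ large compared with the finitely many exponents in the $K$'s, and then take $k$ large. The stated bounds on the size and support of $\tilde h$ hold. We combine (A.5) with the bounds above in three cases.

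1. Suppose $t_2>\sigma$. By (A.7), $\Gamma_{23}\ge K^{-1}\Pi e^{t_1^2/4}$. The loss in (A.10) is at most $\Gamma_{23}/3$. So is $\mathcal L$, by (A.6) and $L\ge k$. Hence $\Delta(f+\tilde h,\boldsymbol\mu)>0$.

2. Suppose $t_2\le\sigma$ and $t_1\le L$. Then $\mathcal L=0$. The last term in (A.11) is at most $\Gamma_{23}$, by (A.7). By (A.12) and (A.8), $b\Pi'\mathcal J\ge-K\theta\langle t_1\rangle\ell_{t_1}(x_0)\ge-\Gamma_{13}$.

3. Suppose $t_2\le\sigma$ and $t_1>L$. The last term in (A.11) is again at most $\Gamma_{23}$. Now $g_1v(t_1)/2\ge4k$, so (A.12) gives $\mathcal J\ge2\ell_{t_1}(x_0)$. By (A.6), $b\Pi'\mathcal J\ge\mathcal L$.

In every case $\Delta(f+\tilde h,\boldsymbol\mu)\ge0$. □

### A.2. Proofs of Theorem 4.1 and Corollary 4.2

Call a probability *negligible* if it is eventually smaller than every negative power of $k$, uniformly in $\boldsymbol\mu$ and in the regular constants.

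*The estimates.* A direct calculation gives
$$E\zeta(X_i)=\frac{2(1-\cos\kappa\mu_i)}{(\kappa\mu_i)^2}\in[0,1],$$
with value 1 at $\mu_i=0$. Also $|\zeta|\le e^{\kappa^2/2}=\sqrt{\log k}$. Integration by parts gives $|\zeta(x)|\le4e^{\kappa^2/2}/(\kappa|x|)$, so $|\zeta(x)|\le16/\kappa$ for $|x|\ge M/4$. It follows that for large $k$,

$$E^M_t\zeta(X)\ge1\{t=0\}-17/\kappa\qquad(t\ge0).\tag{A.13}$$

To see this for $t\le M/2$, note that the conditioning removes probability at most $k^{-1/2}$. For $t>M/2$, note that $P_t^M(X\le M/4)\le P^M_{M/2}(X\le M/4)\le k^{-1/8}$.

For a binomial variable $V$, Chernoff's bound shows that each of the inequalities

$$V\le(1+\kappa^{-1})EV+\log^2k,\qquad V\ge(1-\kappa^{-1})EV-\log^2k\tag{A.14}$$

fails with probability at most $\exp(-\kappa^{-1}\log^2k)$, which is negligible.

Condition on the set $S=\{i:X_i>M\}$. We may also condition on the value of one coordinate $l\notin S$. Let $n_0$ be the number of true hypotheses outside $S$, omitting $l$ in that case, and let $V(I)$ count their statistics in $I$. By (A.13) and Hoeffding's inequality, $\hat k_0\ge n_0+k/\kappa\ge n_0/F_0$ except with negligible probability. Since $|\mathcal T|\le k^2$, (A.14) shows that, except with negligible conditional probability,

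$$\hat k_0\ge0\quad\text{and}\quad V(I)\le\hat V(I)\ \text{ for all intervals }I\text{ with endpoints in }\mathcal T.\tag{A.15}$$

The reduction in loss on passing from $\psi$ to $\psi^t$ is
$$\mathcal G(t)=bN((t,T])-(1+b)V((t,T]),$$
where no coordinate is omitted, and $\mathcal G(t)=0$ for $t\ge T$. On (A.15) we have $\mathcal G(\hat t)\ge\hat G(\hat t)\ge0$.

*Domination.* Fix a set $S$ and put $m=k-|S|$. When $X_i>M$ for all $i\in S$, the procedure $\psi$ rejects those hypotheses. On the others it acts as the stepwise procedure of the same type with constants $C_1,\dots,C_m$.

Let $f^S$ be the function of the other $m$ coordinates that equals $(1-1/k)(\hat\psi-\psi)$ when all of them are at most $M$, and is zero otherwise. It does not depend on the values of the coordinates in $S$. If $m\le2$, then $\hat G(t)\le2b-\log^2k<0$ for $t<T$, so $f^S=0$.

For $m\ge3$ we verify the hypotheses of Proposition A.2.

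- For (a), let the $m$ means be zero and fix $X_l$. On (A.15), $N(I)\le\hat V(I)+1$. So $\hat G(t)\le b-\log^2k<0$ for $t<T$, and $f^S=0$.
- For (b), $\sum_ja_jf_j^S=(1-1/k)\mathcal G(\hat t)$ is nonnegative on (A.15), and is always at least $-k$.

Let $\tilde h^S$ be given by the proposition, with $\tilde h^S=0$ if $m\le2$, and extend it by zero components on $S$. Define

$$\psi^*=\psi+\sum_S1\{X_i>M\text{ for all }i\in S\}\,(f^S+\tilde h^S).$$

The terms $f^S$ add up to $(1-1/k)(\hat\psi-\psi)$. At any sample point at most $k+1$ of the terms $\tilde h^S$ are nonzero, because $S$ must contain all but at most one of the coordinates above $M$. Their sum is feasible and is bounded by $2(k+1)k^{-3}\le1/k$. Hence $0\le\psi_j^*\le1$ and $|\psi_j^*-\hat\psi_j|\le2/k$. By independence,

$$R(\psi,\boldsymbol\mu)-R(\psi^*,\boldsymbol\mu)=\sum_SP_{\boldsymbol\mu}(X_i>M\text{ for all }i\in S)\,\Delta(f^S+\tilde h^S,\boldsymbol\mu_{S^c})\ge0 .$$

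The term with $S=\varnothing$ is positive for some $\boldsymbol\mu$. So $\psi^*$ dominates $\psi$.

*The oracle inequality.* The risks of $\psi^*$ and $\hat\psi$ differ by at most $2(1+b)$. It suffices to take $t\in\mathcal T$. Indeed, moving $t$ into $[-M,M]$ and rounding up changes $R(\psi^t,\boldsymbol\mu)$ by $O(1)$, and raises $\varepsilon(\boldsymbol\mu)Q(t)$ by at most $O(1)$. On (A.15),

$$\mathcal G(\hat t)\ge\hat G(t)=\mathcal G(t)-(1+b)(\hat V-V)((t,T])\qquad(t<T),$$

while $\mathcal G(\hat t)\ge\mathcal G(t)=0$ for $t\ge T$.

Let $k_0$ be the total number of true hypotheses. We now apply Hoeffding's inequality and the second part of (A.14) without conditioning. Except with negligible probability, for all intervals $I$ with endpoints in $\mathcal T$,

$$\hat k_0\le k_0+37\,\varepsilon(\boldsymbol\mu),\qquad V(I)\ge(1-\kappa^{-1})k_0P_0(I)-\log^2k .$$

Then $(\hat V-V)((t,T])\le76\,\varepsilon(\boldsymbol\mu)Q(t)+2\log^2k$. Taking expectations gives (4.1).

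*Admissibility.* The procedures whose risk is nowhere larger than that of $\psi^*$ form a weak\* compact set, on which each $R(\cdot,\boldsymbol\mu)$ is continuous. Choose a sequence $\boldsymbol\mu^{(n)}$ that is dense in each of the $2^k$ parameter sets with a given pattern of zeros. Minimize $\sum_n2^{-n}R(\cdot,\boldsymbol\mu^{(n)})$ over the compact set. Risk functions are continuous on each of the $2^k$ sets, so the minimizer is admissible. □

PROOF OF COROLLARY 4.2. Call the number of hypotheses $m$. Any fixed constants $C_1<\dots<C_m$ satisfy (3.1) once $k$ is large. Apply Proposition A.2 with $f=0$. Then $\psi+\tilde h$ is a procedure that dominates $\psi$. □

### A.3. Proofs of Theorems 4.3 and 4.4

PROOF OF THEOREM 4.3. The procedure $\psi$ rejects the $D$ largest statistics. So it differs from the rule with fixed cutoff $t_\psi$ in $|D-N(t_\psi)|=o_P(k)$ decisions. Hence $\bar R_k(\psi)\to\bar R(t_\psi)$ and $\bar R_k(\psi^{t_G})\to\bar R(\min\{t_G,t_\psi\})$. By dominated convergence, $E\varepsilon(\boldsymbol\mu)=o(k)$. Thus (4.1) gives the upper bound in (4.2).

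If $t_G\le t_\psi$, the matching lower bound is the Bayes risk. Suppose $t_\psi<t_G$, and let $\psi'$ dominate $\psi$. When all means are nonzero, domination says that $\sum_jE_{\boldsymbol\mu}\psi'_j\ge E_{\boldsymbol\mu}D$. By continuity this holds for every $\boldsymbol\mu$.

Let $\pi(x)$ be the posterior loss of rejecting $H_j$, minus that of accepting it, when $X_j=x$. In (II) the posterior losses depend on the data only through $|Z_j|$, because $G$ is symmetric. The function $\pi$ is strictly decreasing, and $\pi(t_\psi)>0$. Therefore

$$\begin{aligned}k\{\bar R_k(\psi')-\bar R(t_\psi)\}&=\sum_jE\big[\pi(X_j)(\psi_j'-1\{X_j>t_\psi\})\big]\\&\ge\pi(t_\psi)\Big(\sum_jE\psi'_j-k\bar D\Big)\ \ge\ \pi(t_\psi)(ED-k\bar D).\end{aligned}$$

The last expression is $o(k)$, which proves (4.2).

For Holm's and Hochberg's procedures $C_1$ is fixed. So for some $\epsilon>0$, we have $D\le N(C_1)\le(1-\epsilon)k$ with probability tending to one. On that event $Q(T)\le\alpha/(\epsilon k)$, and hence $D=N(T)=o_P(k)$.

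For the Benjamini–Hochberg procedure, $P(X_1>t)/Q(t)$ increases strictly from 1 to $\infty$. The Glivenko–Cantelli theorem then shows that $T$ converges to the stated root, as in Genovese and Wasserman (2002). □

PROOF OF THEOREM 4.4. Since $\alpha<1/2$ and $s_k=o(k)$, the event $N(C_1)>k/2$ has exponentially small probability. Off this event $Q(T)\le2\alpha/k$, so $T\ge(1-o(1))\sqrt{2\log k}$. Thus $\psi$ makes $O(1)$ false rejections and $o(s_k)$ true rejections on average, and $R(\psi,\boldsymbol\mu)\sim bs_k$.

Take $t=\sqrt{2\vartheta'\log k}$ with $\vartheta_0<\vartheta'<\vartheta$. Then $kQ(t)\le k^{1-\vartheta'}=o(s_k)$, and each nonzero mean is detected by $\psi^t$ with probability tending to one. So $R(\psi^t,\boldsymbol\mu)=o(s_k)$. Now apply (4.1), using $\varepsilon(\boldsymbol\mu)\le2k$. □

### A.4. Proof of Theorem 5.1

Put $h=\psi'-\psi$, and consider the mean vector $(-s,0,\dots,0)$ with $s>0$. Domination at this point gives $\sum_jEh_j\le0$. Letting the last $k-1$ means decrease to zero through positive values gives $Eh_1\le b\sum_{j\ge2}Eh_j$ at the same point. Together these yield $Eh_1\le0$, that is,
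$$E_0[h_1e^{-sZ_1}]\le0 .$$

Fix $t>0$. Since $h_1^-\le\psi_1=1\{Z_1>\tau\}$, with $\tau$ as in Lemma A.1,

$$e^{-st}E_0[h_1^+;Z_1\le t]\le E_0[\psi_1e^{-sZ_1}]\le e^{-s(t+1)}+e^{-sC_1}P_0(\tau<t+1).$$

For large $k$, the event $\tau<t+1$ requires the other coordinates to pass at least $\lfloor k/2\rfloor$ stages of Holm's procedure. That many of them must then satisfy $Q(Z_i)\le2\alpha/k$. Hence
$$P_0(\tau<t+1)\le2^k(2\alpha/k)^{\lfloor k/2\rfloor}\le k^{-k/3}.$$

Taking $s=k\sqrt{\log k}$ gives $E_0[h_1^+;Z_1\le t]\le2e^{-s}$ for large $k$. The same bound holds for every coordinate. If $\|\boldsymbol\mu\|^2\le Bk$, the Cauchy–Schwarz inequality gives
$$E_{\boldsymbol\mu}[h_j^+;Z_j\le t]\le\sqrt2\,e^{(Bk-s)/2}\to0 .$$
Also $E_{\boldsymbol\mu}N(t)\le k(1+B)/t^2$. Since $t$ is arbitrary, $\sum_jE_{\boldsymbol\mu}h_j^+=o(k)$.

Finally, fix $\epsilon\in(0,1)$. The event $D\ge\epsilon k$ requires $N(C_{k-\lceil\epsilon k\rceil+1})\ge\epsilon k$, and this constant tends to infinity. By Markov's inequality, $\sum_jE_{\boldsymbol\mu}h_j^-\le E_{\boldsymbol\mu}D=o(k)$. All these bounds are uniform in $\boldsymbol\mu$ and $\psi'$, and the theorem follows. □
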